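\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle#1\rangle}
\newcommand{\trans}{^\top}
\newcommand{\hs}{\hspace*{\parindent}}
\newcommand{\proof}{\hs \textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill} $\Box$\par\medskip}

\newtheorem{theo}{\bfseries \hs Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric transfer matrices and the hardness of estimating
channel capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
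If a two-dimensional constraint is symmetric in one direction, then its
capacity can be computed with precision $\eps$ in time exponential in
$1/\eps$. It is shown that such constraints can carry out computations,
and that every positive real number which a nondeterministic machine
certifies from below in time $O(\eps^{-1/2000})$ is the capacity of one
of them.

It follows that there is a fixed constraint with a symmetric transfer
matrix whose capacity cannot be estimated in time polynomial, or even
quasi-polynomial, in $1/\eps$, unless $\mathrm{NEEXP}=\mathrm{EEXP}$.
Under an exponential time hypothesis the cost is exponential in a power
of $1/\eps$. The same lower bounds hold for the ground state energy
density of a fixed one-dimensional quantum spin chain.
\\[\baselineskip]
2020 Mathematics Subject Classification: 37B51, 37B40, 68Q17, 82B20
\\[\baselineskip]
Keywords and phrases: Channel capacity, transfer matrices,
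multi-dimensional codes, self-simulation.
\end{abstract}

\section{Introduction}

A storage medium usually forbids certain local patterns, and the capacity
of the constraint measures how much information a site can still hold.
In one dimension the capacity is the logarithm of an eigenvalue of a
finite matrix. In two dimensions it can be any nonnegative number which
is computable from above \cite{HM}, so in general no algorithm estimates
it.

The classical remedy is symmetry. Friedland \cite{Fr} proved that the
capacity of a nearest neighbour constraint on $\Z^d$ is computable if the
constraint is symmetric in $d-1$ directions. Symmetric transfer matrices
also underlie the rigorous numerical bounds of \cite{CW,LM}, and a recent
combinatorial treatment of the fully symmetric case is given in
\cite{Bui}. The general algorithms obtained in this way need exponential
time. That cost led Friedland, Lundow and Markstr\"om \cite{FLM} to the
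$1$-vertex transfer matrix, which is sparse but still exponentially
large. Algorithms which reach precision $\eps$ in time polynomial in
$1/\eps$ are known for the hard square constraint and under spatial
mixing assumptions \cite{GK,Pav}. One would like such an algorithm for
the whole class covered by Friedland's theorem.

In this paper we show that there is none, unless deterministic and
nondeterministic doubly exponential time coincide. This follows from an
unconditional theorem which realises a large class of real numbers as
capacities.

Realisation theorems such as \cite{HM,PS} draw the history of a Turing
machine in the lattice. A symmetric constraint cannot force such a
drawing, because a colouring may be reflected in any row. In physical
terms, a symmetric transfer matrix describes a one-dimensional quantum
system. The closest earlier results are those of Aharonov and Irani
\cite{AI} and of Watson and Cubitt \cite{WC}. They proved that the ground
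state energy density of a fixed \emph{two-dimensional} Hamiltonian is
hard to estimate, using the second dimension to house a Robinson tiling.
In the one-dimensional hardness results \cite{GI,BCLP} for infinite
chains, the interaction depends on the input. Here one interaction on a
line has to handle all inputs.

\subsection{Mathematical preliminaries}

A \emph{constraint} is a pair $\Gam=(\Gamma_1,\Gamma_2)$ of digraphs on a
set of colours $\an{k}=\{1,\ldots,k\}$. A colouring of a subset of $\Z^2$
is allowable if horizontal neighbours form edges of $\Gamma_1$ and
vertical neighbours form edges of $\Gamma_2$. The transfer matrix $R_n$
is indexed by the allowable rows of length $n$. Its entry is $1$ if one
row may be placed on the other, and $0$ otherwise. Writing $\rho$ for the
spectral radius, the \emph{capacity} is
\begin{equation}\label{cap}
 h(\Gam)=\lim_{n\to\infty}\frac{\log\rho(R_n)}{n}.
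\end{equation}
We use $\log$ for the natural logarithm, $\lg$ for the binary one, and
$\1$ for a vector of ones.

Suppose that $\Gamma_2$ is undirected. Then $R_n$ is symmetric, so
$\1\trans R_n^m\1\le k^n\rho(R_n)^m$. If $R'_m$ is the transfer matrix
for columns of height $m$, this gives
\begin{equation}\label{fried}
 \frac{\log\rho(R'_{m+1})-\log k}{m}\le h(\Gam)\le
 \frac{\log\rho(R'_{m+1})}{m+1}.
\end{equation}
Thus precision $\eps$ is reached in time $2^{O(1/\eps)}$.

Call $\alpha>0$ \emph{certifiable} if there is a nondeterministic Turing
machine with the following property. Given integers $m\ge1$ and $p$ with
$|p|\le4^m$, it stops in time $O(2^{m/2000})$. It has an accepting run if
$p\le2^m\alpha$, and it has none if $p\ge2^m\alpha+1$. For example, every
positive number whose digits are computable in polynomial time is
certifiable.

\begin{theo}\label{main}
Every certifiable number is the capacity of a constraint
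$(\Gamma_1,\Gamma_2)$ with $\Gamma_2$ undirected.
\end{theo}

Let $\mathrm{EEXP}$ and $\mathrm{NEEXP}$ denote deterministic and
nondeterministic time $2^{2^{n^{O(1)}}}$.

\begin{theo}\label{hard}
\begin{enumerate}
\item If $\mathrm{NEEXP}\ne\mathrm{EEXP}$, there is a constraint with
$\Gamma_2$ undirected whose capacity cannot be computed with precision
$\eps$ in time $\exp((\log\frac1\eps)^{O(1)})$.
\item Suppose that for some $A\subset\N$ and $\gamma>0$ the question
``$j\in A$?'' can be decided in nondeterministic time $2^{O(j)}$, but not
in deterministic time $O(2^{2^{\gamma j}})$. Then there are $\delta>0$
and such a constraint for which time $O(2^{\eps^{-\delta}})$ does not
suffice.
\end{enumerate}
\end{theo}

Both theorems hold on $\Z^d$, $d\ge2$, with $d-1$ symmetric directions:
impose no condition in the extra directions. We do not claim that the
exponent $1$ in the cost $2^{O(1/\eps)}$ is optimal, and our $\delta$ is
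small. Also, our $\Gamma_1$ is directed, so the results say nothing about
constraints which are symmetric in both directions.

The proof has three parts. First, each column holds a fixed letter and a
changing state. From row to row the states perform a reversible random
walk, which is killed when it finds an error among the letters. Errors
are therefore not forbidden, but they lower the spectral radius. Second,
the walk simulates a copy of itself on blocks, so that an error at scale
$N$ costs at least a fixed power of $1/N$. Third, the letters carry
weights, and the walk checks that their average logarithm does not exceed
$\alpha$. Since the cost of an error is much smaller than $1$, the weight
of a block must be adjustable to within a high power of $1/N$. Small
linear forms in logarithms make this possible.

Several tools are borrowed. Self-simulation is due to G\'acs \cite{Gac},
and we use it in the fixed point form of Durand, Romashchenko and Shen
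\cite{DRS}. A version for reversible cellular automata appears in
\cite{Zin}. Controlling the capacity through frequencies of letters is
the idea of \cite{HM}. Our processors are clocks in the style of Feynman
and Kitaev, as in \cite{GI,AI}, and they erase their work as in
\cite{Ben}. Walks are compared by the method of paths \cite{DS}. The use
of the digits of one number to record a whole language is as in
\cite{AI,WC}.

\subsection{Overview}

Random walks with killing are introduced in \S2, and the weights in \S3.
The self-simulating walk is built in \S4. In \S5 we prove that errors
never gain more weight than they cost. Theorem \ref{main} is proved in
\S6. In \S7 we deduce Theorem \ref{hard} and show that some complexity
hypothesis is needed for it. Quantum spin chains are treated in \S8.

\section{Chains and their transfer matrices}

A \emph{chain} consists of a finite set $\Sigma$ of \emph{letters}, a
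finite set $D$ of \emph{states}, and two objects for every pair of
letters. These are a simple undirected graph on $D^2$, whose edges are
called \emph{moves}, and a subset of $D^2$, whose elements are called
\emph{alarms}.

Fix a word $w\in\Sigma^n$ and write $|w|=n$. A \emph{configuration} is an
element $x\in D^n$. Bond $i$ joins the sites $i$ and $i+1$, and its moves
and alarms are those of $(w_i,w_{i+1})$, applied to $(x_i,x_{i+1})$.
Letters never change. A configuration is \emph{safe} if no configuration
reachable from it by moves has an alarm. Define symmetric matrices $H_i$
on $\R^{D^n}$ by
\begin{equation}\label{form}
 \psi\trans H_i\psi=
 \sum_{\{x,x'\}\text{ a move on bond }i}(\psi(x)-\psi(x'))^2
 +\sum_{x\text{ has an alarm on bond }i}\psi(x)^2 .
\end{equation}
Let $H_w=\sum_{i<n}H_i$, and let $\lambda(w)$ be the smaller of $1$ and
the least eigenvalue of $H_w$. Subwords will always consist of
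consecutive letters. Clearly $\lambda(v)\le\lambda(w)$ for a subword $v$
of $w$.

Fix an integer $Q\ge2(\#D)^2$. Each matrix $I-H_i/Q$ has nonnegative
entries and eigenvalues in $[0,1]$. With $\|\cdot\|$ the Euclidean
operator norm, put
\begin{equation}\label{defnu}
 M_o=\prod_{i\text{ odd}}\Big(I-\frac{H_i}Q\Big),\quad
 M_e=\prod_{i\text{ even}}\Big(I-\frac{H_i}Q\Big),\quad
 \nu(w)=-\log\|M_oM_e\|.
\end{equation}

\begin{theo}\label{nu}
We have $\nu(w)\ge0$, with equality if $w$ has a safe configuration. If
$v_1,\ldots,v_t$ are disjoint subwords of $w$, then
\begin{equation}\label{nubound}
 \nu(w)\ge\sum_{j=1}^t\frac{\lambda(v_j)}{4Q|v_j|}.
\end{equation}
\end{theo}
\proof All factors are contractions, and they fix the indicator function
of the set of safe configurations. This gives the first assertion.

The factors of $M_o$ commute, and so do those of $M_e$. Move the factors
whose bonds lie in no $v_j$ to the two ends of the product and discard
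them. What remains is a tensor product over the $v_j$. Exchanging odd and
even bonds only transposes a factor. Hence $\nu(w)\ge\sum_j\nu(v_j)$, and
it is enough to treat the case $t=1$, $v_1=w$.

For each odd $i$ we have $I-M_o^2\ge H_i/Q$, and likewise for $M_e$ and
even $i$. Averaging gives $2I-M_o^2-M_e^2\ge\theta I$, where
$\theta=\lambda(w)/(Q|w|)$. Let $\psi$ be a unit vector, $\phi=M_e\psi$
and $\chi=M_o\phi$. Then
$$\phi\trans(I-M_o^2)\phi=\|\phi\|^2-\|\chi\|^2,\qquad
\phi\trans(I-M_e^2)\phi\le\psi\trans(I-M_e^2)\psi=1-\|\phi\|^2 .$$
Adding, we get $1-\|\chi\|^2\ge\theta\|\phi\|^2\ge\theta\|\chi\|^2$. So
$\nu(w)\ge\frac12\log(1+\theta)\ge\theta/4$. \qed

\section{The weights}

The next statement is proved with Hermite--Pad\'e approximations to
logarithms. The method is classical, see for example \cite{RT}.

\begin{theo}\label{round}
There are integers $r,q\ge2$ such that
$\beta=(\log q,\log(q+1),\ldots,\log(q+r))$ has the following property.
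For all large $Y$ and all $\bv\in\R^{r+1}$ there is $\n\in\Z^{r+1}$ with
$$\|\n-\bv\|_\infty\le Y,\qquad|\beta\cdot(\n-\bv)|\le Y^{-500}.$$
\end{theo}
\proof Let $r=13010$, $q>r$ and $a_j=q+j$. For $m\ge r$ expand
$$\frac{x^m}{\prod_{j=0}^r(x+a_j)^{m+1}}
=\sum_{j=0}^r\sum_{l=0}^m\frac{c_{j,l}}{(x+a_j)^{l+1}} .$$
Since $\sum_jc_{j,0}=0$, the integral of this function over $(0,\infty)$
is
\begin{equation}\label{integral}
 I_m=\sum_{j=0}^r\sum_{l=1}^m\frac{c_{j,l}}{l\,a_j^{l}}
 -\sum_{j=0}^rc_{j,0}\log a_j .
\end{equation}
Here $c_{j,l}$ is the coefficient of $t^{m-l}$ in
$(t-a_j)^m\prod_{i\ne j}(t+i-j)^{-m-1}$. The coefficients of $(t-a_j)^m$
up to that degree are divisible by $a_j^l$, and
$d_j=\prod_{i\ne j}(i-j)$ divides $r!$. Hence
$r!^{2m+1}c_{j,l}a_j^{-l}$ is an integer, and
$$F_m:=r!^{2m+1}\,\mathrm{lcm}(1,\ldots,m)\,I_m=p_m+\beta\cdot\bb_m,
\qquad p_m\in\Z,\quad\bb_m\in\Z^{r+1}.$$
Cauchy's estimate on $|t|=\frac12$ gives $|c_{j,l}|\le(4q)^m2^{r(m+1)}$.
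The substitution $x=qu$ gives $4^{-(r+1)(m+1)}\le q^{r(m+1)}I_m\le1$,
where the lower bound comes from $1\le u\le2$. Also
$\mathrm{lcm}(1,\ldots,m)\le4^m$. So we can fix $q$, large in terms of
$r$, such that for all $m\ge r$
$$|p_m|,\ \|\bb_m\|_\infty\le q^{2m},\qquad
q^{-(r+2)m}\le F_m\le q^{-(r-1)m}.$$

We claim that $p_m\ne0$ when $m$ is a large prime. In the double sum in
(\ref{integral}) the terms with $l<m$ have denominators prime to $m$.
Those with $l=m$ add up to $-m^{-1}\sum_jd_j^{-m-1}$. Modulo $m$ the last
sum equals $\sum_jd_j^{-2}$. This is a fixed positive rational number, so
it is nonzero modulo every large prime. The claim follows.

For $m\ge m_0$, with $m_0$ large, choose a prime $m'\in[2m,4m]$ and let
$$\gamma_m=p_{m'}F_m-p_mF_{m'}=\beta\cdot(p_{m'}\bb_m-p_m\bb_{m'}).$$
The integer vector on the right has norm at most $q^{11m}$. Since
$1\le|p_{m'}|\le q^{8m}$ and $|p_mF_{m'}|\le F_m/2$, we have
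$$q^{-(r+3)m}\le|\gamma_m|\le q^{-(r-10)m}.$$

Start with $\n=\lfloor\bv\rfloor$. For $m=m_0,\ldots,M$ in turn, add to
$\n$ a multiple of the vector belonging to $\gamma_m$ so that
$|\beta\cdot(\n-\bv)|<|\gamma_m|$. The first multiplier is bounded by a
constant, and the later ones can be taken to be at most
$|\gamma_{m-1}/\gamma_m|\le q^{13m+r}$ in absolute value. For large $M$
we end with $\|\n-\bv\|_\infty\le q^{25M}$ and
$|\beta\cdot(\n-\bv)|\le q^{-13000M}$. It remains to choose $M$ with
$q^{25M}\le Y\le q^{26M}$. \qed

From now on $r,q,\beta$ and a certifiable number $\alpha$ are fixed, and
$N$ denotes a sufficiently large power of two. Define the \emph{excess}
$$\sigma_N(\n)=\beta\cdot\n-\alpha N .$$
Let $\bv_0$ be the multiple of $\1$ with $\beta\cdot\bv_0=\alpha$. Call
$\n\in\Z^{r+1}$ \emph{$N$-balanced} if
$\|\n-N\bv_0\|_\infty\le N^{1/2}$ and $|\sigma_N(\n)|\le N^{-121}$. The
coordinates of such a vector lie between $N^{1/2}$ and $N^2-1$.

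\begin{theo}\label{split}
There exist $N$-balanced vectors. Every $N^2$-balanced vector is a sum of
$N$ vectors which are $N$-balanced.
\end{theo}
\proof Use Theorem \ref{round} with $Y=N^{1/4}$. Rounding $N\bv_0$ gives
the first assertion. If $\n$ is $N^2$-balanced, let $\n_i$ be a rounding
of $i\n/N$, with $\n_0=0$ and $\n_N=\n$. Then $\n_i-\n_{i-1}$ is within
$2N^{1/4}+1$ of $N\bv_0$, and its excess is at most $2N^{-125}+N^{-243}$
in absolute value. \qed

The \emph{$N$-test} of a vector $\n$ with coordinates in $[0,N^2)$ is the
following procedure. Let $2^m=8N^{121}$. Compute an integer $p$ which is
smaller than
$$2^m\beta\cdot\n/N=2^m\alpha+8N^{120}\sigma_N(\n)$$
by an amount between $1$ and $3$. Then run the machine for $\alpha$ on
$(m,p)$, reading its nondeterministic choices from a given string of
bits. An $N$-balanced vector passes the test for some string. On the
other hand,
\begin{equation}\label{test}
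 \text{if $\n$ passes the $N$-test, then }\sigma_N(\n)\le N^{-120}.
\end{equation}
Allowing for the quadratic loss in passing to one tape, the test takes
time $O(N^{1/8})$ on a one-tape machine.

\section{The self-simulating chain}

We construct chains $\cS_N$, with state sets $D_N=\{0,1\}^{3\lg N}$, such
that $N$ sites of $\cS_N$ simulate one site of $\cS_{N^2}$.

\subsection{Letters}

A letter of $\cS_N$ is a tuple $s=(\n,\n^{\le},\n^+,a,b)$, written as a
string of $O(\log N)$ bits in this order. The \emph{count}
$\n=\n(s)\in\Z^{r+1}$ has coordinates in $[0,N^2)$. The partial sum
$\n^{\le}$ and the total $\n^+$ have coordinates in $[0,N^4)$. The
\emph{address} $a$ is an integer in $[0,N)$, and $b$ is a bit.

A letter is \emph{consistent} if the following hold. If $a=0$ then
$\n^\le=\n$. If $a=N-1$ then $\n^\le=\n^+$. If $a<4(r+1)\lg N$ then $b$
is bit number $a$ of $\n^+$. Two adjacent letters \emph{match} if both
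are consistent, the address increases by $1$ modulo $N$, and, unless the
second address is $0$, the total stays the same and the partial sum
increases by the second count.

A \emph{block} is a word with addresses $0,\ldots,N-1$ in which adjacent
letters match. An initial segment of its bits $b$ \emph{spells} a letter
of $\cS_{N^2}$. The count of this letter is the sum of the counts in the
block. The block is \emph{valid} if that sum passes the $N^2$-test, with
the remaining bits $b$ as the nondeterministic choices. Any two blocks
match at their common boundary.

\subsection{States, moves and alarms}

A state consists of a \emph{mark} and a bounded number of
\emph{registers}, each of a bounded number of bits. The registers are a
\emph{data bit}, a \emph{spare bit}, and some \emph{work registers}. The
first $6\lg N$ data bits of a block spell an element of $D_{N^2}$, and so
do its first $6\lg N$ spare bits.

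The marks describe \emph{processors}, one for each block. The
\emph{window} of a processor consists of its block and the next one, with
positions $1,\ldots,2N$. A processor has a \emph{time}
$t\in\{0,\ldots,2N+T-1\}$, where $T\le12N^2$ is specified below. It
occupies the first $\min(t,2N)$ positions of its window, which we call
its \emph{territory}. For $t\ge1$ it has a head at a position $p(t)$. For
$t\le2N$ we let $p(t)=t$. After that the head makes round trips from
position $2N$ to position $1$ and back, one bond per step. The time
$2N+T$ is identified with $2N$. Thus the times form a path with a cycle
attached.

A site outside all territories has the \emph{blank} mark. Any other mark
has a bit telling whether the site is in the first or second half of the
window. Together with the address this bit gives the position. The mark
also has a label, which is $t$ at the head, $\mathsf L$ to the left of
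the head, and $\mathsf R$ to the right of it. There are $O(N^2)$ marks,
so a state fits in $3\lg N$ bits.

Call two adjacent nonblank marks \emph{linked} if their positions are
consecutive and their labels are $\mathsf{LL}$, $\mathsf Lt$,
$\mathsf{RR}$, or $t\mathsf R$ with $t>2N$. The marks are \emph{legal} if
no unused code occurs and the following conditions hold.
\begin{enumerate}
\item A label $t$ occurs only at position $p(t)$. There is no $\mathsf R$
at position $1$ and no $\mathsf L$ at position $2N$.
\item A mark at a position greater than $1$ is linked to its left
neighbour.
\item A mark at a position less than $2N$ is linked to its right
neighbour, unless its label is a time $t<2N$.
\end{enumerate}
These conditions are checked on single bonds. They imply that a maximal
run of linked marks, unless cut off by an end of the word, reads
$\mathsf L^{t-1}t$ with $t\le2N$ or
$\mathsf L^{p(t)-1}t\,\mathsf R^{2N-p(t)}$ with $t>2N$. So on a word of
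blocks, legal marks describe processors with disjoint territories.

On a bond whose letters do not match there are no moves, and every pair
of states is an alarm. On any other bond there is an alarm if the marks
are illegal, or if one of the two sites is blank and has a nonzero work
register. The moves are the following, together with their reverses.
\begin{enumerate}
\item If the left site is blank, flip its spare bit.
\item If the left site is blank and has address $0$, give it position $1$
and label $1$.
\item Advance a head from a time $t<2N$ to time $t+1$, provided that the
site it enters is blank.
\item Advance a head from a time $t\ge2N$ to the next time on the cycle,
provided that it is linked to the site it enters. At the same moment
apply a permutation $G_t$ to the registers of the two sites.
\end{enumerate}
In the last two moves both marks are updated as described above. The
\emph{gate} $G_t$ may depend on the two letters.

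\subsection{The program}

We choose the gates so that the following holds.
\begin{itemize}
\item[(P)] Let a window consist of two blocks spelling $s,s'$. Suppose
that its work registers are zero, that its data bits spell
$y\in D_{N^2}^2$, and that its spare bits spell $z\in D_{N^2}^2$. Then
one turn of the cycle exchanges $y$ and $z$ if $\{y,z\}$ is a move of
$\cS_{N^2}$ for $(s,s')$. It sets one fixed work bit $g$ to $1$ if $y$ is
an alarm for $(s,s')$ or the first block is not valid. It changes nothing
else.
\end{itemize}

Let $\cM$ be any Turing machine with input $(N,s,s',y,z)$ and two output
bits, a \emph{move bit} and an \emph{alarm bit}. We will arrange that it
decides the moves and alarms of $\cS_N$. Let $S=\lfloor N^{1/3}\rfloor$.
Let $\cU$ be a one-tape machine which receives, on parallel tracks, $N$
and the first $S$ bits $b$, data bits and spare bits of each of the two
blocks. It runs $\cM$ on $(N^2,s,s',y,z)$, sets the alarm bit also if the
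first block fails the $N^2$-test, and leaves both bits in its first cell.
Consider the $S\times S$ table of the first $S$ cells in the first $S$
configurations of $\cU$. An entry of its first row depends on six bits in
the window. Any other entry depends on three entries of the preceding
row.

An \emph{instruction} adds to one register, bitwise modulo $2$, a
function of at most six other registers or bits $b$ in the window. With
$S^2$ instructions we can write the table in work registers of the first
$S^2$ sites. The same instructions in reverse order erase it. Let $f$ be
another work bit. The program is as follows.
\begin{enumerate}
\item Write the table, add the move bit to $f$ and the alarm bit to $g$,
and erase the table.
\item If $f=1$, exchange the $12\lg N$ bits of $y$ with those of $z$.
This takes three instructions for each bit.
\item Write the table, add the move bit to $f$, and erase the table.
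\end{enumerate}
There are at most $N$ instructions.

Each instruction is performed in three round trips, using a separate work
register called the carrier. Every gate exchanges the carriers of its two
sites. So the carrier from position $2N$ travels with the head, and all
carriers are back in place after a round trip. On the first trip the
operands are added to the travelling carrier. On the second the required
function of the carrier is added to the target. The third trip repeats
the first and clears the carrier. All these gates are permutations, and
$T\le12N^2$.

This defines $\cS_N$ in terms of the text of $\cM$. Given that text, $N$,
two letters and two pairs of states, an algorithm can decide whether the
first pair is an alarm and whether the two pairs form a move. It only
does arithmetic on integers of $O(\log N)$ bits and consults the
transition table of $\cU$. It never runs $\cM$. For a fixed text its
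running time is therefore polynomial in $\log N$. By Kleene's recursion
theorem there is a machine $\cM$ which writes down its own text and then
runs this algorithm. Fix this $\cM$.

Now $\cU$ stops in $O(N^{1/4})$ steps, so for large $N$ the table
contains its whole computation. The move bit is symmetric in $y$ and $z$,
so the third step of the program clears $f$. Hence (P) holds for all
large $N$.

\subsection{The simulation}

\begin{theo}\label{sim}
\begin{enumerate}
\item Let $w$ consist of valid blocks $B_1,\ldots,B_m$ spelling the word
$w'$. If $w'$ has a safe configuration, so does $w$.
\item Let $w$ consist of blocks $B_0,\ldots,B_{m+1}$, where $m\ge2$, and
let $B_1,\ldots,B_m$ spell $w'$. Then $\lambda(w)\ge N^{-50}\lambda(w')$.
If $B_1$ is not valid, then $\lambda(w)\ge N^{-50}$.
\end{enumerate}
\end{theo}
\proof Let $x$ have legal marks. For every processor whose window lies in
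$w$ and whose time exceeds $2N$, undo the gates applied since time $2N$.
Call the resulting contents of the registers the \emph{frame} of $x$.
Territories are disjoint, so the frame is well defined, and $x$ is
determined by its marks and its frame. Only two kinds of move change the
frame: the flip of a spare bit, and the step which closes the cycle,
taken in either direction. Let $\pi(x)\in D_{N^2}^m$ be spelled by the
data bits of the frame in $B_1,\ldots,B_m$. Call $x$ \emph{clean} if the
work registers of its frame vanish in these blocks.

To prove the first assertion, consider the clean configurations $x$ for
which $\pi(x)$ is safe, all marks belong to the processors of
$B_1,\ldots,B_m$, and the last processor has time at most $N$. This set
is not empty, and none of its members has an alarm. It remains to see
that it is closed under moves, and only the closing step needs an
argument. By (P), a turn of the cycle keeps the frame clean and changes
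$\pi(x)$ by at most one move. A second turn restores the frame. So a
backward turn has the same effect as a forward turn, and the set is
closed.

For the second assertion let $H'$ be $H_{w'}$, modified by declaring
every pair of states on bond $j$ an alarm whenever $B_j$ is not valid.
Let $\lambda'$ be the smaller of $1$ and the least eigenvalue of $H'$.
Then $\lambda'\ge\lambda(w')$, and $\lambda'=1$ if $B_1$ is not valid. We
show that $\lambda(w)\ge N^{-50}\lambda'$.

Let $X$ be the set of configurations with legal marks, and $X_0$ the set
of clean ones. Then $X_0=D_{N^2}^m\times\Omega$, where the first
coordinate is $\pi(x)$ and the second records the marks and the rest of
the frame. For $1\le j<m$, to \emph{clear bond $j$} means to lower the
times of the processors of $B_{j-1},B_j,B_{j+1}$ step by step to $0$.
This keeps the frame and makes $B_j$ and $B_{j+1}$ blank. We use three
kinds of paths.
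\begin{enumerate}
\item[(a)] For $x\in X\setminus X_0$, take the first $j$ such that the
frame has a nonzero work register in $B_j$ or $B_{j+1}$, and clear bond
$j$. The path ends with an alarm.
\item[(b)] For $x\in X_0$ and each bond $j$ on which $\pi(x)$ has an
alarm of $H'$, clear bond $j$. Run the processor of $B_j$ to time $2N$,
once round the cycle, and back to time $0$. By (P) the path ends with an
alarm.
\item[(c)] For $\omega\in\Omega$ and each move $\{y,y'\}$ on a bond $j$
of $w'$, start from $(y,\omega)$ and clear bond $j$. Set the spare bits
to $(y'_j,y'_{j+1})$ and run the processor as in (b). Then restore the
spare bits, and raise the three times to their original values. By (P)
the path ends at $(y',\omega)$.
\end{enumerate}
Each path has $O(N^2)$ steps, all within $B_{j-1},\ldots,B_{j+2}$. Erase
its loops.

We bound the number of paths which use a given move on a given bond, or
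end with a given alarm on a given bond. In both cases we know one
configuration on the path. Along the path only three times change, and
the frame changes only in the two data values, the two spare values and
the bit $g$. If $g$ changes, it starts at $0$. Hence the path is
determined by its kind, by $j$, by the three initial times, and by the
initial data pair, initial spare pair and final data pair. There are at
most $3\cdot5\cdot(13N^2)^3(N^{12})^3\le N^{43}$ possibilities.

Let $\psi$ be a real function on configurations. For a path
$x^0,\ldots,x^l$ let $\mathcal E=\sum_i(\psi(x^{i-1})-\psi(x^i))^2$. Since
$l<N^3$, the Cauchy--Schwarz inequality gives
$$(\psi(x^0)-\psi(x^l))^2\le N^3\mathcal E,\qquad
\psi(x^0)^2\le N^3(\mathcal E+\psi(x^l)^2).$$
Use the first bound for the paths (c) and the second for (a) and (b), and
add. By (\ref{form}),
$$\sum_{x\in X\setminus X_0}\psi(x)^2+
\sum_{\omega\in\Omega}\psi(\cdot,\omega)\trans H'\psi(\cdot,\omega)
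\le N^{46}\,\psi\trans H_w\psi .$$
The left side is at least $\lambda'\sum_{x\in X}\psi(x)^2$. Every
$x\notin X$ has an alarm, so
$\sum_{x\notin X}\psi(x)^2\le\psi\trans H_w\psi$. Therefore
$\lambda'\|\psi\|^2\le(N^{46}+1)\psi\trans H_w\psi$. \qed

\section{The hierarchy of cells}

Fix a large power of two $N_0$, and let
$$N_{l+1}=N_l^2,\qquad L_l=N_0N_1\cdots N_{l-1}=N_l/N_0 .$$
Let $Q$ be a power of $q$ with $2N_0^6\le Q\le N_0^7$. The \emph{weight}
of a letter $s$ of $\cS_{N_0}$ is the integer
$$W(s)=e^{\beta\cdot\n(s)}=\prod_{j=0}^r(q+j)^{n_j(s)},$$
and its excess is $\sigma(s)=\log W(s)-\alpha N_0$. Let $\Sigma_0$ be the
set of letters $s$ such that $\sigma(s)\le N_0^{-120}$ and $Q$ divides
$W(s)$. It contains every letter with an $N_0$-balanced count. For a word
$w$ over $\Sigma_0$ put $\sigma(w)=\sum_i\sigma(w_i)$.

A \emph{$0$-cell} of $w$ is a site together with its letter. An
\emph{$(l+1)$-cell} is a run of $N_l$ adjacent $l$-cells whose letters
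form a valid block of $\cS_{N_l}$. Its letter is the one spelled by this
block. An $l$-cell has $L_l$ sites, and its count is the sum of their
counts. So by (\ref{test}) and the definition of $\Sigma_0$,
\begin{equation}\label{cellexcess}
 \sigma(v)\le N_l^{-120}\quad\text{for every $l$-cell }v.
\end{equation}
Distinct $l$-cells are disjoint. Indeed, by induction two $(l+1)$-cells
which meet share an $l$-cell, and its address determines them both.

\begin{theo}\label{parse}
Let $v$ be a word over $\Sigma_0$ with $\lambda(v)<N_l^{-50}$. Then every
site with at least $4L_l$ sites of $v$ on each side lies in an $l$-cell.
\end{theo}
\proof Suppose first that $v$ contains a run of at least two adjacent
$l$-cells, whose letters form a word $u$ of $\cS_{N_l}$, and that the run
extends by two more $l$-cells on each side. We claim that
\begin{equation}\label{descend}
 \lambda(v)\ge L_l^{-50}\lambda(u)\ge N_l^{-50}\lambda(u).
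\end{equation}
This is clear for $l=0$. For $l\ge1$ apply the second part of Theorem
\ref{sim}, with the nearer extra cells as $B_0$ and $B_{m+1}$. The
farther ones supply two extra $(l-1)$-cells on each side, and the claim
follows by induction.

The theorem is trivial for $l=0$. Assume it for $l$, and let
$\lambda(v)<N_{l+1}^{-50}=N_l^{-100}$. A site with $4L_{l+1}$ sites on
each side lies in an $l$-cell $C$, which has at least $4N_l-5\ge3N_l+2$
consecutive $l$-cells on each side. Among $C$ and the nearest $3N_l$
cells on each side, adjacent letters match. Otherwise (\ref{descend})
would apply to a pair $u$ with $\lambda(u)=1$. Hence the letter of $C$
lies in the second of four consecutive blocks. If this block were not
valid, Theorem \ref{sim} and (\ref{descend}) would give
$\lambda(v)\ge N_l^{-100}$. So $C$ lies in an $(l+1)$-cell. \qed

\begin{theo}\label{balance}
Every word $w$ over $\Sigma_0$ satisfies
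\begin{equation}\label{nogain}
 \sigma(w)\le\nu(w)+1 .
\end{equation}
For every $l$ there is a word $w$ over $\Sigma_0$ of length $L_l$ which
has a safe configuration and satisfies $|\sigma(w)|\le1$.
\end{theo}
\proof Let $c_l$ be the number of $l$-cells of $w$ which lie in no
$(l+1)$-cell. Taken over all $l$, these cells partition $w$. For all but
at most $10N_l$ of those of level $l$, the first site is the centre of a
subword $v$ of length $8L_{l+1}+1\le9N_l^2$. This site lies in no
$(l+1)$-cell, so Theorem \ref{parse} gives $\lambda(v)\ge N_l^{-100}$.
The centres are at least $L_l$ apart. If we keep every $9N_l$-th of these
subwords, they become disjoint. By (\ref{nubound}),
$$\nu(w)\ge\frac{c_l-10N_l}{9N_l}\cdot\frac{N_l^{-100}}{36\,Q\,N_l^2}.$$
As $Q\le N_l^7$, this yields $c_l\le10N_l+N_l^{111}\nu(w)$. Now
(\ref{cellexcess}) gives
$$\sigma(w)\le\sum_lc_lN_l^{-120}
\le10\sum_lN_l^{-119}+\nu(w)\sum_lN_l^{-9}\le1+\nu(w).$$

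For the second assertion, start with one letter of $\cS_{N_l}$ whose
count is $N_l$-balanced. A word of length one has no bonds, so its
configurations are safe. By Theorem \ref{split}, any letter of
$\cS_{N^2}$ with an $N^2$-balanced count is spelled by a block whose
counts are $N$-balanced. The block is valid for a suitable choice of its
remaining bits $b$. Replace each letter by such a block, and do this $l$
times. By the first part of Theorem \ref{sim} the resulting word has a
safe configuration. Its excess is that of the original count. \qed

\section{The two-dimensional constraint}

We now turn the weighted matrices $M_oM_e$ into a pair of graphs.

\medskip
\hs\textbf{Proof of Theorem \ref{main}.} Regard $D=D_{N_0}$ as a group
under bitwise addition. For $s,s'\in\Sigma_0$ let
$K_{ss'}=W(s)(I-H_{ss'}/Q)$. This is a matrix of nonnegative integers,
indexed by $D^2$.

A \emph{tile} consists of a pair of letters $(s,s')\in\Sigma_0^2$, a
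parity, a type $0$ or $1$, and two pairs of states $x,\xi\in D^2$. One
tile may follow another if they have the same type and opposite parities,
and each of its three pairs begins with the entry which ends the
corresponding pair of the other. So a row of $n-1$ tiles lists the bonds
of a word $w\in\Sigma_0^n$ and of two configurations in $D^n$.

Consider a tile of type $0$ with states $x,\xi$ and a tile of type $1$
with states $y,\zeta$, having the same letters and the same parity. Their
\emph{multiplicity}, in either order, is $K_{ss'}(x,\xi+\zeta)$ if the
parity is odd and $K_{ss'}(\xi+\zeta,y)$ if it is even. All other
multiplicities are $0$. Let $J$ be the largest multiplicity.

A colour is a tile together with a \emph{phase} in $\Z/N_0$. A colour of
phase $0$ also has a \emph{tag} in $\Z/J$. Along an edge of $\Gamma_1$
the phase increases by $1$. The tile stays the same, except that on
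entering phase $0$ it is replaced by any tile which may follow it. Tags
are not restricted by $\Gamma_1$. In $\Gamma_2$, any two colours of the
same nonzero phase are joined. Two colours of phase $0$ are joined if the
sum of their tags, reduced to $[0,J)$, is less than the multiplicity of
their tiles. There are no other edges. The graph $\Gamma_2$ is
undirected.

Let $R^{(n)}$ be the diagonal block of $R_{(n-1)N_0}$ formed by the rows
which start in phase $0$. Its spectral radius is the growth rate of
$\1\trans(R^{(n)})^m\1$. In this sum the word $w$ and the parities are
the same in all rows, and the types alternate. Whatever the tags of one
row are, summing over the tags of the next gives the product of the
multiplicities. For a row $(x,\xi)$ of type $0$ and a row $(y,\zeta)$ of
type $1$ this product is
$$K_o(x,\xi+\zeta)\,K_e(\xi+\zeta,y),$$
where $K_o$ and $K_e$ collect the factors from the odd and the even
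tiles. Its sum over $\zeta$ is $(K_oK_e)(x,y)$ for every $\xi$, and the
same is true with $\xi$ and $\zeta$ exchanged. Hence $\rho(R^{(n)})$ is
the maximum of $\|K_oK_e\|$ over $w$ and the two choices of parity.

Each end site of $w$ is missed either by the odd tiles or by the even
ones. Let $U_o$, $U_e$ be the products of the $\#D\times\#D$ all-ones
matrices acting on the sites missed by the odd and the even tiles. Up to
exchanging $M_o$ with $M_e$,
$$K_oK_e=W(w_1)\cdots W(w_{n-1})\;U_oM_oM_eU_e .$$
All entries are nonnegative, so the factors $U_o,U_e$ multiply the norm
by a number between $1$ and $(\#D)^2$. Therefore
$$\log\rho(R^{(n)})=\alpha N_0n+\max_{w\in\Sigma_0^n}
\big(\sigma(w)-\nu(w)\big)+O(1).$$
By Theorems \ref{nu} and \ref{balance} the maximum is always at most $1$,
and it is at least $-1$ when $n=L_l$. The second fact and (\ref{cap})
give $h(\Gam)\ge\alpha$. A coloured strip consists of whole tiles after
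at most $2N_0$ columns are removed. So the first fact gives
$\log\rho(R_n)\le\alpha n+O(1)$, and $h(\Gam)=\alpha$. \qed

\section{Computational costs}

\hs\textbf{Proof of Theorem \ref{hard}.} Let $A\subset\N$ be such that
``$j\in A$?'' can be decided in nondeterministic time $2^{O(j)}$. For a
large integer $b\ge3$ put
\begin{equation}\label{alphaA}
 \alpha=1+\sum_{j\in A}2^{-bj}.
\end{equation}
Given $(m,p)$, a machine guesses some elements $j\le\lceil m/b\rceil$ of
$A$ and verifies them. It forms the corresponding partial sum
$\alpha'\le\alpha$, and accepts if $p<2^m\alpha'+1$. If it has guessed
all such elements, then $2^m(\alpha-\alpha')<1$. Its running time is
$O(2^{m/2000})$ when $b$ is large. So $\alpha$ is certifiable, and by
Theorem \ref{main} it is the capacity of a constraint with $\Gamma_2$
undirected.

Let $|\tilde\alpha-\alpha|\le\eps=2^{-bj-2}$. Then the integer nearest to
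$2^{bj}\tilde\alpha$ is $\lfloor2^{bj}\alpha\rfloor$, and it is odd
exactly when $j\in A$. The second assertion follows, with
$\delta=\gamma/(2b)$.

For the first, take a language outside $\mathrm{EEXP}$ which is decided
in nondeterministic time $O(2^{2^{|x|^c}})$. Let $A$ consist of the
integers with binary expansions $1x0^{|x|^c}$, where $x$ is in the
language. This set can be decided in nondeterministic time $2^{O(j)}$. An
algorithm for the capacity with running time
$\exp((\log\frac1\eps)^{O(1)})$ would decide $A$ in time $2^{j^{O(1)}}$.
That would put the language in $\mathrm{EEXP}$. \qed

The next theorem shows that an unconditional superpolynomial lower bound
would imply $\mathrm P\ne\mathrm{NP}$.

\begin{theo}\label{upper}
Let $\Gamma_2$ be undirected and $h(\Gam)>-\infty$. If
$\mathrm P=\mathrm{NP}$, then $h(\Gam)$ can be computed with precision
$\eps$ in time polynomial in $1/\eps$.
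\end{theo}
\proof Let $a=(a^-,a^+)$ and $b=(b^-,b^+)$ be oriented edges of
$\Gamma_2$. Define a $(0,1)$ matrix $P_{ab}$ indexed by $\an{k}^{n-1}$.
Its entry $(\phi,\psi)$ is $1$ if $(a^-,\phi,b^-)$ and $(a^+,\psi,b^+)$
are allowable rows which may be placed on each other. Split $R_{tn+1}$
according to the edges $a_0,\ldots,a_t$ used in the columns
$1,n+1,\ldots,tn+1$. This writes it as a sum of at most $k^{2t+2}$
nonnegative matrices. Apart from zero rows and columns, they are the
tensor products of the $P_{a_{i-1}a_i}$. By symmetry
$\rho(R_{tn+1})=\|R_{tn+1}\|$. Letting $t\to\infty$ we get
$$\mu\le n\,h(\Gam)\le\mu+2\log k,$$
where $\mu$ is the largest mean of $\log\|P_{a_{i-1}a_i}\|$ along a
cyclic sequence of at most $k^2$ edges.

The trace of $(P_{ab}P_{ab}\trans)^n$ lies between $\|P_{ab}\|^{2n}$ and
$k^n\|P_{ab}\|^{2n}$. So it is enough to know these traces within a
factor $2$ in order to find $h(\Gam)$ with precision $O(1/n)$. Each trace
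counts the colourings of an $(n+1)\times2n$ cylinder with prescribed
sides, and is thus a $\#\mathrm P$ function of $n$ in unary. By
Stockmeyer's theorem \cite{Sto}, such a function can be approximated
within a factor $2$ in polynomial time with a $\Sigma_2^{\mathrm P}$
oracle. If $\mathrm P=\mathrm{NP}$ the oracle is not needed. \qed

\section{The quantum spin chain}

A Hermitian matrix $\mathfrak h$ on $\mathbb C^k\otimes\mathbb C^k$
defines the translation invariant Hamiltonians
$\sum_{i<n}\mathfrak h_{i,i+1}$. Their least eigenvalue divided by $n$
converges, and the limit is the \emph{ground state energy density}. The
following is a one-dimensional counterpart of the hardness results of
\cite{AI,WC}.

\begin{theo}
Both parts of Theorem \ref{hard} hold with the capacity replaced by the
ground state energy density of a fixed matrix $\mathfrak h$. This matrix
is real and symmetric, its off-diagonal entries are $0$ or $-1$, and its
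diagonal entries are integer combinations of $1$ and
$\log q,\ldots,\log(q+r)$.
\end{theo}
\proof Take $\alpha$ as in (\ref{alphaA}), and let each spin have the
basis $\Sigma_0\times D$. Let $\mathfrak h$ be block diagonal in the
letters, with blocks $H_{ss'}-\log W(s)\,I$. Write $\nu_0(w)$ for the
least eigenvalue of $H_w$. The ground state energy on $n$ sites is
$$-\alpha N_0n-\max_{w\in\Sigma_0^n}\big(\sigma(w)-\nu_0(w)\big)+O(1).$$
For disjoint subwords $v_j$ we have $\nu_0(w)\ge\sum_j\lambda(v_j)$, and
$\nu_0(w)=0$ if $w$ has a safe configuration. So $\nu_0$ has the
properties listed in Theorem \ref{nu}, and Theorem \ref{balance} holds
for it with the same proof. The density is therefore $-\alpha N_0$, and
the argument of \S7 applies. \qed

\end{document}
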